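# Crossover from random matrix to intermediate statistics in the short-range plasma model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the short-range plasma model each level repels its $k$ nearest neighbors on either side logarithmically. At fixed $k$ the number variance is known to be asymptotically linear and the spacing distribution to have an exponential tail. We derive asymptotic formulas for both quantities that are uniform in $k$, at every real inverse temperature $\beta>0$. The number variance equals $L/(k\beta+1)+(2/\beta\pi^2)\log\min(L,k)$ up to a bounded error. For large $k$ its deviation from the random matrix value is an explicit function of $L/k$, with an error that vanishes uniformly in $L$. The spacing distribution behaves as $\exp[-\beta k^2I(s/k)]$, where $I$ passes from quadratic to linear growth. We also prove, with a rate, that the model converges to the $\mathrm{Sine}_\beta$ process as $k\to\infty$.

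## I. Introduction

Random matrix spectra are rigid. At unit mean spacing, the number variance $\Sigma^2(L)$ and the nearest-neighbor spacing density $P(s)$ behave for large arguments as

$$\Sigma^2(L)\simeq\frac{2}{\beta\pi^2}\log L,\qquad \log P(s)\simeq-\frac{\beta\pi^2}{16}s^2. \tag{1}$$

Bogomolny, Gerland and Schmit [1] restricted the interaction in Dyson's gas to $k$ neighbors. With a transfer operator they obtained, for fixed $k$ and integer $\beta$,

$$\Sigma^2(L)\simeq\chi L,\qquad \log P(s)\simeq-\Lambda s,\qquad \Lambda=1/\chi=k\beta+1. \tag{2}$$

The model is meant to interpolate between Poisson and Wigner–Dyson statistics. However, (2) does not say at which scales it becomes valid, and it does not reduce to (1) as $k\to\infty$.

Later work approached this crossover through special cases, approximations and simulations. Pandey, Kumar and Puri [2], who trace the model to unpublished work of Pandey, gave integral equations and a mean-field approximation. They observed random matrix statistics numerically at large $k$. Sierant and Zakrzewski [3] found numerically that the formula for $\chi$ persists for non-integer parameters, and that the form factor leaves the random matrix curve at times of order $1/k$. Bogomolny and Giraud [4] computed form factors for range two. We know of no earlier proof of convergence as $k\to\infty$, and of no asymptotics uniform in $k$.

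Here we prove three results, for every real $\beta>0$. Constants $c$, $C$ and those implied by $O(\cdot)$ depend only on $\beta$ unless indicated. The subscript $\infty$ refers to the unit-density $\mathrm{Sine}_\beta$ process [5], which for $\beta=1,2,4$ is the bulk limit of the classical ensembles.

**(i) Number variance.** For all $k\ge1$ and $L\ge1$,

$$\Sigma^2(L)=\chi L+\frac{2}{\beta\pi^2}\log\min(L,k)+O(1). \tag{3}$$

For large $k$ the bounded term is determined as well:

$$\lim_{k\to\infty}\ \sup_{L\ge0}\Big|\Sigma^2(L)-\Sigma_\infty^2(L)-\chi L-\frac1\beta F(L/k)\Big|=0, \tag{4}$$

where, with Si the sine integral,

$$F(t)=\frac2\pi\int_0^\infty\frac{1-\cos pt}{p^2}\Big(\frac1{b(p)}-1-\frac p\pi\Big)dp,\qquad b(p)=\frac{2\,(p\,\mathrm{Si}\,p-1+\cos p)}{p^2}. \tag{5}$$

Moreover, the standardized number of levels in an interval of length $L$ becomes Gaussian as $L\to\infty$, uniformly in $k$.

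**(ii) Spacing distribution.** For all $k\ge1$ and $s\ge3$,

$$\log P(s)=-\beta k^2I(s/k)+O\big(s\log^4[2\min(s,k)]\big). \tag{6}$$

The function $I$ does not depend on $\beta$. With $\phi(z)=z-1-\log z$, it is

$$I(\sigma)=\inf_\eta\int_0^1dh\int_{-\infty}^\infty da\;\phi\Big(\frac{\eta([a,a+h))}{h}\Big). \tag{7}$$

The infimum runs over positive measures $\eta$ that equal Lebesgue measure outside a bounded set and have an atom of mass at least $\sigma$. It satisfies

$$\lim_{\sigma\to0}\frac{I(\sigma)}{\sigma^2}=\frac{\pi^2}{16},\qquad \frac14\le\sigma-\frac12\log\sigma-I(\sigma)\le\frac34\quad(\sigma\ge1). \tag{8}$$

The relative error in (6) thus vanishes whenever $s$ and $k$ both grow, whatever their ratio.

**(iii) Local statistics.** Let $f$ be a $C^1$ function of finitely many spacings, and put $\|f\|=\sum_j\sup|\partial_jf|$. Then

$$|\langle f\rangle-\langle f\rangle_\infty|\le C\|f\|\sqrt{\frac{\log 2k}{k}}. \tag{9}$$

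Several of our tools are borrowed. Convexity in the spacings has been used for logarithmic and Riesz gases in [6–8]. The deformation of the levels is Johansson's change of variables [9], and our lower bound on the form factor is an inequality of Mermin's type [10]. The comparison of spacing and number variances goes back to [11]. The Gaussian limit, known for random matrices [12], is obtained by Stein's method as in [8,13]. The continuum description of a large gap originates with Dyson [14]. The new points are that the error in Mermin's inequality is integrable uniformly in $k$, and that the gap probability lies between two variational problems with nearly equal values.

Section II sets up the model and proves (iii). Sections III and IV prove (i) and (ii), and Section V discusses consequences.

## II. The model

As in [1], we place $N$ levels $x_1<\dots<x_N$ on a circle of circumference $N$, with $x_{j+N}=x_j+N$ and spacings $\xi_j=x_j-x_{j-1}$. A *block* $J$ is specified by a starting index $j$ modulo $N$ and a length $|J|=m\ge1$; it may wind around the circle. For a vector $v$ we write $v(J)=v_j+\dots+v_{j+m-1}=\mathbf 1_J\cdot v$.

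The law of the levels is rotation invariant. On the simplex $\sum\xi_j=N$ the spacings have the weight

$$\prod_{|J|\le k}\xi(J)^\beta\ \propto\ \exp\Big(-\beta\sum_{m=1}^ke_m(\xi)\Big),\qquad e_m(\xi)=\sum_{|J|=m}\phi\big(\xi(J)/m\big). \tag{10}$$

Results (i)–(iii) hold for every subsequential weak limit as $N\to\infty$ at fixed $k$, and so in particular for the state computed in [1]. From Section II C on, $N$ is large compared with all other parameters.

Let $S_n=\xi_1+\dots+\xi_n$, $S_{-n}=-S_n$ and $S_0=0$. Put $Y_n=S_n-n$ and $V_n=\langle Y_n^2\rangle$. By cyclic symmetry $\langle Y_n\rangle=0$.

The weight (10) is log-concave. We use the following standard facts [15,16].

- **(a)** For a density $e^{-\mathcal H}$ on an open convex set with $\mathcal H''>0$, the Brascamp–Lieb inequality $\operatorname{Var}G\le\langle\nabla G\cdot(\mathcal H'')^{-1}\nabla G\rangle$ holds.
- **(b)** Linear images and weak limits of log-concave laws are log-concave. On the line, weak convergence to a nondegenerate law implies convergence of the densities, locally uniformly inside the support of the limit.
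- **(c)** A real log-concave variable with mean $\mu$ and variance $v>0$ has density at most $Cv^{-1/2}e^{-c|x-\mu|/\sqrt v}$. Its $p$-th absolute central moment is therefore at most $C_pv^{p/2}$. If the variable is nonnegative, then $v\le\mu^2$ and its hazard rate is nondecreasing.

### A. Fluctuations of the spacings

The Hessian of the energy in (10) is the quadratic form $\beta\sum_{|J|\le k}v(J)^2/\xi(J)^2$. Fact (a) and the Cauchy–Schwarz inequality give

$$\nabla G=\sum_{|J|\le k}c_J\mathbf 1_J\quad\Longrightarrow\quad\operatorname{Var}G\le\frac1\beta\sum_{|J|\le k}\langle c_J^2\,\xi(J)^2\rangle. \tag{11}$$

The $c_J$ may depend on $\xi$. The bound remains true if the weight is multiplied by a smooth log-concave factor, with averages taken in the new law.

Let $\Gamma$ be the covariance matrix of the spacings, acting on vectors with zero sum. For such a vector $v$, take $c_J=\beta v(J)/\langle\xi(J)^2\rangle$ and $a=\sum c_J\mathbf 1_J$. Then (11) says $a\cdot\Gamma a\le a\cdot v$. Since $v\cdot\Gamma^{-1}v\ge2a\cdot v-a\cdot\Gamma a$, we obtain

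$$v\cdot\Gamma^{-1}v\ge\beta\sum_{|J|\le k}\frac{v(J)^2}{\langle\xi(J)^2\rangle}. \tag{12}$$

For a cyclically invariant law both sides are diagonal in the Fourier modes $q\in2\pi\mathbb Z/N$, with $q\in(-\pi,\pi]$ and $q\neq0$. Writing $g(x)=2(1-\cos x)/x^2$, we have

$$\frac{g(q)}{\Gamma(q)}\ge A(q):=\beta\sum_{m=1}^k\frac{m^2g(mq)}{m^2+V_m},\qquad V_n=\frac1N\sum_{q\ne0}n^2g(nq)\frac{\Gamma(q)}{g(q)}. \tag{13}$$

By (c), $V_m\le m^2$. The terms with $m\le\pi/|q|$ then give $A(q)\ge c\min(k,1/|q|)$. As $n^2g(nq)\le\min(n^2,4/q^2)$, it follows that

$$V_n\le C(\log2n+n/k)\qquad(n\ge1), \tag{14}$$

uniformly in $N$ and $k$.

### B. The limit of infinite range

We pass from range $k$ to range $k+1$ by multiplying (10) by $\exp(-t\beta e_{k+1})$, $0\le t\le1$. These are the fractional-range models of [3], and (11) and (14) hold for all of them. If $\bar f$ is the average of $f$ over the $N$ cyclic shifts, then

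$$\frac{d}{dt}\langle f\rangle=-\beta\operatorname{Cov}(\bar f,e_{k+1}).$$

Using only blocks of length one in (11) gives $\operatorname{Var}\bar f\le2\|f\|^2/(\beta N)$.

Next, $\nabla e_{k+1}=\sum_{|J|=k+1}d_J\mathbf 1_J$ with $d_J=(k+1)^{-1}-\xi(J)^{-1}$. Write each $\mathbf 1_J$ as the average of $\mathbf 1_{J'}+\mathbf 1_{J''}$ over the $k$ ways of cutting $J$ in two. Every shorter block occurs once as a left piece and once as a right piece, and $\xi(J')^2+\xi(J'')^2\le\xi(J)^2$. Hence (11) gives

$$\operatorname{Var}e_{k+1}\le\frac{2}{\beta k}\sum_{|J|=k+1}\langle d_J^2\,\xi(J)^2\rangle=\frac{2NV_{k+1}}{\beta k(k+1)^2}\le\frac{CN\log2k}{k^3}.$$

One step therefore changes $\langle f\rangle$ by at most $C\|f\|k^{-3/2}\sqrt{\log2k}$. The sum over all later steps is bounded by the right side of (9).

At fixed $N$, the exponential in (10) decreases with $k$ to a multiple of $\prod_{1\le i<j\le N}|\sin(\pi(x_j-x_i)/N)|^\beta$. Indeed, for $d=x_{i+r}-x_i$ with $0<r<N$, Euler's product gives

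$$\prod_{n\ge0}\frac{(d+nN)(N-d+nN)}{(r+nN)(N-r+nN)}=\frac{\sin(\pi d/N)}{\sin(\pi r/N)}.$$

So (9) holds at every $N$, with the circular $\beta$-ensemble as the limit. That ensemble converges locally to $\mathrm{Sine}_\beta$ as $N\to\infty$ [5]. The law of the spacings and the stationary level process determine each other by Palm inversion, which passes to the limit by (14) and (c). This proves (iii).

### C. Deformations of the circle

Let $\Phi$ be an increasing map with $\Phi(x+N)=\Phi(x)+N$ and $\Phi'>0$ almost everywhere. Suppose it is absolutely continuous apart from at most one jump per period. It preserves the order of the levels, and hence the set of interacting pairs. Changing variables gives

$$\Big\langle G(\Phi(x))\prod_i\Phi'(x_i)\prod_{0<j-i\le k}\Big(\frac{\Phi(x_j)-\Phi(x_i)}{x_j-x_i}\Big)^\beta\Big\rangle=\big\langle G(x)\,\mathbf 1\{\text{all }x_i\in\operatorname{range}\Phi\}\big\rangle, \tag{15}$$

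where $i$ runs over one period.

## III. The number variance

Let $\rho=\sum_i\delta_{x_i}$ and $\rho(u)=\sum_iu(x_i)$. For nonzero $q\in2\pi\mathbb Z/N$ the form factor is $K(q)=N^{-1}\langle|\hat\rho(q)|^2\rangle$. We write $K(dq)$ for the measure with masses $2\pi K(q)/N$, and use the same convention for other functions of $q$. For an even Schwartz function $W$, Poisson summation gives

$$\int\hat W(q)\frac{K(dq)}{2\pi}=\sum_{n\in\mathbb Z}\langle W(S_n)\rangle-\int W. \tag{16}$$

By (14) and (c), the series converges uniformly in $N$ and $k$. Thus $K(dq)$ converges vaguely as $N\to\infty$, and by (iii) the limit tends vaguely to $K_\infty(dq)$ as $k\to\infty$. For the infinite system,

$$\Sigma^2(L)=\int\frac{2(1-\cos qL)}{q^2}\,\frac{K(dq)}{2\pi}. \tag{17}$$

For $L\le1$ we have $\Sigma^2(L)\le\sum_n\operatorname{Prob}(|S_n|\le1)\le C$. Averaging (17) over these $L$ shows that

$$\int_{|q|\ge\epsilon}q^{-2}K(dq)\le C_\epsilon. \tag{18}$$

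### A. A lower bound for the form factor

Define the pressure field

$$\Pi=\rho+\beta\sum_{0<j-i\le k}\frac{\mathbf 1_{[x_i,x_j]}(x)\,dx}{x_j-x_i}.$$

In (15) take $\Phi(x)=x+t\psi(x)$, with $\psi$ smooth and periodic. Put $f=\psi'$, and let $f_{ij}$ be the mean of $f$ on $[x_i,x_j]$. The terms of first order in $t$, and those of second order for $G=1$, give

$$\langle\Pi(f)\,G(\rho(u))\rangle=-\langle G'(\rho(u))\,\rho(u'\psi)\rangle,\qquad\langle\Pi(f)^2\rangle=\int f^2+\beta\sum_{0<j-i\le k}\langle f_{ij}^2\rangle. \tag{19}$$

In particular $\langle\Pi(f)\rho(u)\rangle=\int fu$. For any real $\alpha$ it follows that

$$\frac1N\big\langle|\hat\rho(q)-\alpha\hat\Pi(q)|^2\big\rangle=K(q)-2\alpha+\alpha^2B(q),\qquad B(q)=1+\beta\sum_{m=1}^k\langle g(qS_m)\rangle. \tag{20}$$

The minimum over $\alpha$ is attained at $\alpha=1/B(q)$ and equals

$$\Delta(q):=K(q)-1/B(q)\ \ge0.$$

Since $B\le B(0)=\Lambda$, we get $\Sigma^2(L)\ge\chi L$. In particular no $S_n$ with $n\ge1$ is constant in the infinite system, so each has a density.

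We now evaluate $A$ and $B$. The functions $g$, $xg'$ and $x^2g''$ are bounded. Treating the cases $|Y_m|\le m/2$ and $|Y_m|>m/2$ separately gives

$$|g(qS_m)-g(qm)-qg'(qm)Y_m|\le CY_m^2/m^2.$$

By (14), $\sum_{m\le k}V_m/m^2\le C$. Also $g$ has finite total variation, and $b(p)=\int_0^1g(pu)\,du$. Therefore both $A(q)$ and $B(q)$ equal $\beta k\,b(kq)+O(1)$. For $|q|\le\pi$ all three quantities are at least $c\min(k,1/|q|)$; for $B$ this uses $B\ge1$. Hence

$$\Big|\frac1A-K_0\Big|+\Big|\frac1B-K_0\Big|\le C\Big(|q|+\frac1k\Big)^2,\qquad K_0(q):=\chi+\frac1{\beta k}\Big(\frac1{b(kq)}-1\Big). \tag{21}$$

From $1-g(x)\le x^2$ we also get, for $|q|\le1/k$,

$$0\le1/B-\chi\le Ckq^2,\qquad 0\le K_0-\chi\le Ckq^2. \tag{22}$$

### B. The remainder

We claim that, uniformly in $N$, for $0<\epsilon\le1$,

$$\int_{|q|\le\epsilon}q^{-2}\Delta(dq)\le C\big(\sqrt\epsilon+k^{-1/2}\big). \tag{23}$$

Because $\Delta\ge0$, it suffices to bound smoothed averages of $\Delta$.

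*The lowest frequencies.* Each level belongs to $2k$ interacting pairs. Therefore $\rho-\chi\Pi=T''$, where, for $x_0<x<x_1$ and similarly in the other spacings,

$$T(x)=\frac{\chi\beta}{2}\sum_{i\le0<j\le i+k}\frac{(x-x_i)(x_j-x)}{x_j-x_i}.$$

Let $T_0$ be the constant obtained on replacing $x-x_i$ by $-i$ and $x_j-x$ by $j$. The function $uv/(u+v)$ is 1-Lipschitz in each positive argument. So each of the $k(k+1)/2$ terms changes by at most $2\xi_1+|x_0-x_i+i|+|x_j-x_0-j|$, whose $L^4$ norm is $O(\sqrt{\log2k})$. As $\chi\beta\le1/k$,

$$\frac1N\int\langle(T-T_0)^2\rangle\,dx\le\Big\langle\xi_1\sup_{x_0<x<x_1}(T-T_0)^2\Big\rangle\le Ck^2\log2k.$$

Parseval's identity and (20) with $\alpha=\chi$ give $\int q^{-4}\Delta(dq)\le Ck^2\log2k$. The range $|q|\le k^{-3/2}$ thus contributes at most $Ck^{-1}\log2k$ to (23).

*The other frequencies.* Fix a smooth even cutoff $0\le\theta\le1$, equal to one on $[-\frac12,\frac12]$ and supported in $(-1,1)$. For $r\ge1$ take $\hat W(q)=r\theta(rq/2)$ in (16). Since $\hat W$ vanishes for $|q|\ge2$, Poisson summation gives $\sum_nW(n)=\int W$ and

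$$\sum_nW''(n)(1-\cos nq)=q^2\hat W(q)\qquad(|q|\le\pi).$$

Expand $W(n+Y_n)$ to second order. By (13), the quadratic term is

$$\frac12\sum_nW''(n)V_n=\frac1N\sum_{q\ne0}\hat W\,\frac\Gamma g\le\frac1N\sum_{q\ne0}\frac{\hat W}{A}.$$

For the Taylor remainder we use $|W'''(x)|\le Cr^{-3}(1+|x|/r)^{-4}$. The events $|Y_n|\le|n|/2$ contribute at most $Cr^{-2}(\log2r+r/k)^{3/2}$ in total. Their complements contribute at most $Cr^{-3}\sum_{n\ge1}n^{-7}\langle Y_n^{10}\rangle\le Cr^{-3}$.

Subtracting $N^{-1}\sum_{q\neq0}\hat W/B$ and using (21), we find

$$r^2\,\Delta\big([-1/r,1/r]\big)\le C\big(r^{-1/2}+r^{1/2}k^{-3/2}+rk^{-2}\big).$$

Summing over $r=2^j/\epsilon\le k^{3/2}$, $j\ge0$, completes the proof of (23).

By (21) and (22), $q^{-2}|1/B-K_0|$ is at most $C\min(k,(kq)^{-2})$ for $|q|\le1/k$, and at most $C$ for $1/k\le|q|\le1$. We combine this with (23), which survives the limit $N\to\infty$ by lower semicontinuity. The result is a total variation estimate for the form factor:

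$$\int_{|q|<\epsilon}\frac{|K(dq)-K_0(q)\,dq|}{q^2}\le C\big(\sqrt\epsilon+k^{-1/2}\big). \tag{24}$$

From (5), $1/b(p)=|p|/\pi+2/\pi^2+o(1)$ as $|p|\to\infty$. Thus $K_0(q)=|q|/(\pi\beta)+O(1/k)$ for all real $q$. Inserting (18), (22) and (24) with $\epsilon=1$ into (17) gives

$$\Sigma^2(L)=\chi L+\frac{2}{\beta\pi^2}\int_{1/k}^1\frac{1-\cos qL}{q}\,dq+O(1),$$

which is (3).

### C. Gaussian fluctuations

In this subsection $L\to\infty$, and $k$ may vary arbitrarily with $L$. By (3), $\Sigma^2=\Sigma^2(L)\ge c(\log2L+L/k)$ for large $L$.

Let $\mathcal N_L$ be the number of levels in $[0,L]$. For fixed $r\ge2$ define $u$ by $\hat u=\hat{\mathbf 1}_{[0,L]}\,\theta(rq)$, and put $Z=\rho(u)-L$. By (18), $\mathcal N_L-L-Z$ has variance at most $C_r$.

At finite $N$, let $f=\psi'$ have Fourier coefficients $\hat u/B$ for $q\ne0$, with $\psi$ of mean zero. By (20) and (23),

$$\langle(Z-\Pi(f))^2\rangle=\int|\hat u|^2\frac{\Delta(dq)}{2\pi}\le C.$$

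Equations (21) and (22) give $0\le1/B-\chi\le C|q|$ for $|q|\le1$. Splitting $1/B$ into $\chi$ and this remainder yields $\sup|\psi|\le C(\chi L+\log2L)\le C\Sigma^2$.

Put $\tau=-\rho(u'\psi)$. Its mean is $\int uf=\operatorname{Var}Z+O(1)$. The function $u'\psi$ has $L^1$ norm $O(\Sigma^2)$ and contains only frequencies $|q|\le2/r$. These carry $K$-mass $O(1/r)$, so $\operatorname{Var}\tau\le C\Sigma^4/r$.

Now apply (19) to $\varphi(t)=\langle e^{itZ/\Sigma}\rangle$ and let $N\to\infty$. For bounded $t$,

$$\varphi'(t)=-t\,\Sigma^{-2}\langle\tau e^{itZ/\Sigma}\rangle+O(1/\Sigma)=-t\varphi(t)+O(|t|r^{-1/2})+o(1).$$

Letting $L\to\infty$ and then $r\to\infty$ shows that $(\mathcal N_L-L)/\Sigma$ tends to a standard Gaussian.

We need one consequence of this. Counting the indices $i$ for which both $x_i$ and $x_{i+n}$ lie in $[0,L]$ gives

$$\langle(\mathcal N_L-n)_+\rangle=\langle(L-S_n)_+\rangle.$$

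Take $L=n+y\Sigma(n)$ with $y$ fixed and $n\to\infty$. Then $\Sigma(L)/\Sigma(n)\to1$ by (3). The convex functions $y\mapsto\langle(y-Y_n/\Sigma(n))_+\rangle$ therefore converge to their Gaussian counterpart, and so do their derivatives. Hence $Y_n/\Sigma(n)$ is asymptotically standard Gaussian. By (b), its density converges locally uniformly.

The two-point function is $R_2(x)=\sum_{n\ge1}p_n(x)$, where $p_n$ is the density of $S_n$. As $x\to\infty$, the terms with $|n-x|\le a\Sigma(x)$ form a Riemann sum for the Gaussian mass of $[-a,a]$. For the other terms, (c) gives $p_n(x)\le C\sqrt{V_n}/(x-n)^2$. By (14) their sum is at most $C/a+o(1)$. Letting $a\to\infty$, we conclude that

$$R_2(x)\to1\quad(x\to\infty),\qquad\text{uniformly in }k. \tag{25}$$

### D. The crossover function

We split (17) with the cutoff $\theta(q/\epsilon)$, both for $K$ and for $K_\infty$.

Letting $k\to\infty$ in (24) shows that $K_\infty$ obeys the same estimate, with $K_0$ replaced by $|q|/(\pi\beta)$ and right side $C\sqrt\epsilon$. Recall that $K_0-|q|/(\pi\beta)=O(1/k)$. Up to an error $O(\sqrt\epsilon+k^{-1/2}+(k\epsilon)^{-1})$, uniform in $L$, the two low-frequency parts therefore differ by

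$$\int\frac{2(1-\cos qL)}{q^2}\Big(K_0(q)-\frac{|q|}{\pi\beta}\Big)\frac{dq}{2\pi}=\chi L+\frac1\beta F(L/k).$$

For the high frequencies let $\hat U(q)=(1-\theta(q/\epsilon))/q^2$. The function $U$ is continuous, decreases rapidly and has integral zero. Equation (16) extends by mollification to its symmetrized translates. The high-frequency part of (17) is then $2H(0)-2H(L)$, where

$$H(L)=\sum_{n\in\mathbb Z}\langle U(S_n-L)\rangle=U(L)+\int U(x-L)\,\big(R_2(|x|)-1\big)\,dx.$$

By (iii), $H\to H_\infty$ locally uniformly as $k\to\infty$. By (25), $H(L)\to0$ as $L\to\infty$, uniformly in $k$. Together these give $\sup_L|H-H_\infty|\to0$. Taking $k\to\infty$ and then $\epsilon\to0$ proves (4).

## IV. The spacing distribution

A *profile* is a positive measure $\eta$ of mass $N$ on the circle. We call it *simple* if it is absolutely continuous apart from one atom. Let $\eta'$ be the density of its absolutely continuous part. Put

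$$z_h(a)=\frac{\eta([a,a+h))}{h},\qquad e_h(\eta)=\int\phi(z_h)\,da=-\int\log z_h\,da,\qquad e_0(\eta)=-\int\log\eta'\,da.$$

For $\eta=\sum_j\eta_j\delta_j$ and integer $h\geq1$ this agrees with (10). Each $e_h$ is convex in $\eta$, and $e_0$ equals $\int\phi(\eta')$ plus the singular mass. Jensen's inequality gives

$$e_h\le e_0,\qquad h\,\phi(z_h(a))\le e_0,\qquad(h+h')\,e_{h+h'}\le he_h+h'e_{h'}. \tag{26}$$

For a measure $w$ on lengths, let $\mathcal E_w(\eta)=\int e_h(\eta)\,w(dh)$. Let $M(w,s)$ be its infimum over profiles with an atom of mass at least $s$. We use three weights:

$$w^-=\sum_{m=1}^k\frac{\beta m}{\beta m+2}\,\delta_m,\qquad w^0=\mathbf 1_{[0,k]}\,dh,\qquad w^+=\frac{\delta_0}{\beta}+\sum_{m=1}^k\operatorname{Law}(S_m).$$

Each of them satisfies

$$|w([0,h])-\min(h,k)|\le C\log(2+h),\qquad w((2k,\infty))\le C. \tag{27}$$

For $w^+$ this follows from (14) and Chebyshev's inequality. Below we take $s\ge2$ and write $\ell=\min(s,k)$ and $\lambda=\log2\ell$.

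### A. Two variational bounds

Let $E(s)=\langle(\xi_1-s)_+\rangle$ be the probability that a given interval of length $s$ is empty. Take a simple profile with an atom of mass at least $s$ and with $e_0<\infty$. Apply (15) with $d\Phi=\eta$ and $G=1$. The range of $\Phi$ omits an interval of length $s$. By rotation invariance, the logarithm of the product in (15) has mean $-e_0-\beta\sum_m\langle e_{S_m}\rangle$. Jensen's inequality gives

$$\log E(s)\ge-\beta\,\mathcal E_{w^+}(\eta). \tag{28}$$

For the opposite bound, let $\Psi(\eta)$ be the Legendre transform of $\log\langle e^{a\cdot\xi}\rangle$. Each point $\eta$ of the open simplex is the mean of a law tilted by some $e^{a\cdot\xi}$, and $\Psi''(\eta)$ is the inverse covariance of that law. Both (11) and (12) apply to it.

For $|J|=m\le k$, write $\mathbf 1_J$ as the average of itself and of its $m-1$ cuts into two pieces. In the tilted law, (11) and (c) then give

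$$\operatorname{Var}\xi(J)\le\frac{\langle\xi(J)^2\rangle}{\beta m}\le\frac{2\,\eta(J)^2}{\beta m}.$$

Inserting this in (12) shows that $\Psi''\ge\beta\,\mathcal E_{w^-}''$ on the whole open simplex. Both functions vanish, with their gradients, at $\eta=(1,\dots,1)$. Hence $\Psi\ge\beta\,\mathcal E_{w^-}$. Chernoff's bound, with the tilt $e^{t\xi_1}$ under which $\xi_1$ has mean $s$, yields

$$\log\operatorname{Prob}(\xi_1\ge s)\le-\beta M(w^-,s). \tag{29}$$

### B. Regular profiles

To compare (28) with (29) we need near-minimizers with small $e_0$. Let $w$ be $w^-$ or $w^0$. We construct a simple profile $\zeta$ with an atom of mass at least $s+1$ such that

$$e_0(\zeta)\le D,\qquad\mathcal E_w(\zeta)\le M(w,s)+D,\qquad D:=Cs\lambda^2\ \ge s. \tag{30}$$

The trial profile $\eta^*=dx+4s\,\delta_0-\frac12\mathbf 1_{[-4s,4s]}\,dx$ has $e_0\le Cs$ and $e_h\le Cs^3/h^2$. Thus $M(w,s)\le\mathcal E_w(\eta^*)\le Cs\ell$. If $k=1$ we take $\zeta=\eta^*$.

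Otherwise choose $\eta$ with an atom of mass at least $s$ at the origin and $\mathcal E_w(\eta)\le M(w,s)+1$. For $1\le r\le\ell$, let $\nu$ be the uniform law on $[0,r]$ and put $\bar\eta=\nu*\eta$. Then

$$e_0(\bar\eta)=e_r(\eta),\qquad e_h(\bar\eta)\le\min\big(e_h(\eta),e_r(\eta)\big).$$

We restore the atom at a random point $y$ with law $\nu$:

$$\tilde\eta=\bar\eta+s(1-1/\ell)(\delta_y-\nu).$$

This profile has mean $\bar\eta$ and satisfies $\tilde\eta\ge\bar\eta/\ell$. The mass of an interval $Q$ changes only if $Q$ has an endpoint in $[0,r]$, and then by at most $s$. The mean increase of its $\phi$-term is the mean of $-\log(\tilde\eta(Q)/\bar\eta(Q))$. This is always at most $\log\ell$, and it is at most $s^2/\bar\eta(Q)^2$ when $\bar\eta(Q)\ge2s$.

Suppose that $Q$ has length $h$ with $C_1s\le h\le k$, where $C_1$ is a large constant. Then $\bar\eta(Q)\ge h/8$. Otherwise all subintervals of $Q$ with lengths in $[h/4,h/2]$ would have mean density at most $1/2$. That would force $\mathcal E_w(\bar\eta)\ge ch^2$, contradicting $\mathcal E_w(\bar\eta)\le Cs^2$.

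The mean increase of $\mathcal E_w$ is therefore at most

$$2r\Big(w([0,C_1s])\log\ell+\int_{h>C_1s}\frac{64s^2}{h^2}\,w(dh)\Big)\le Cr\ell\lambda.$$

Fix a $y$ for which the increase is no larger. Mix $\tilde\eta$ with the translate of $\eta^*$ by $y$, with weights $1-1/\ell$ and $1/\ell$. The resulting simple profile $\eta^r$ has an atom of mass $s(1-1/\ell)^2+4s/\ell\ge s+1$, and

$$e_0(\eta^r)\le e_r(\eta)+r\lambda+Cs,\qquad\mathcal E_w(\eta^r)\le\int\min\big(e_h(\eta),e_r(\eta)\big)\,w(dh)+C(r\ell\lambda+s).$$

Since $\mathcal E_w(\eta^r)\ge M(w,s)\ge\mathcal E_w(\eta)-1$, we obtain

$$\int\big(e_h(\eta)-e_r(\eta)\big)_+\,w(dh)\le C(r\ell\lambda+s). \tag{31}$$

For $j\ge0$ with $2^{j+1}\le\ell$, let $a_j$ be the infimum of $e_h(\eta)$ over $2^j<h\le2^{j+1}$. This interval has $w$-measure at least $c2^j$, so (31) gives

$$a_j\le a_{j+1}+C(\ell\lambda+2^{-j}s).$$

The last $a_j$ is at most $C\mathcal E_w(\eta)/\ell\le Cs$. Hence $a_0\le Cs\lambda^2$, and $\zeta=\eta^r$ satisfies (30) for a suitable $r\in(1,2]$.

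### C. Changing the weight

We now show that the three weights give $\zeta$ nearly the same energy. Write $e_h=e_h(\zeta)$ and $\omega(h)=D\min(1,\sqrt{D/h})$.

Average the last inequality of (26) over the splitting point. This gives $he_h\le C\mathcal E_w(\zeta)$ for $h\le k$, where for $w=w^-$ we take $h$ and the splitting points to be integers. Any $h\le2k$ is a sum of at most two such lengths and a remainder at most one. Hence $he_h\le CD^2$, and in particular $e_h\le C\omega(h)$.

We also have

$$e_{h+\delta}-e_h\le C\,\frac\delta h\,\omega(h)\qquad(0<h<h+\delta\le2k). \tag{32}$$

For $h\le D$ this is immediate from (26). For $h>D$, put $z=z_{h+\delta}(a)$ and $y=z_\delta(a+h)$, so that $z-z_h(a)=(\delta/h)(y-z)$. Convexity and $\phi'(z)(z-1)\ge0$ give

$$\phi(z)-\phi(z_h(a))\le\frac\delta h\,\phi'(z)(y-1).$$

By (26), $\phi(z)\le D/h\le1$, so $\phi'(z)^2\le C\phi(z)\le CD/h$. Now use the elementary inequality $\alpha(y-1)\le\phi(y)+\alpha^2$, valid for $|\alpha|\le\frac12$, with $\alpha=\kappa\phi'(z)$ and $\kappa=c\sqrt{h/D}$. Integration over $a$ gives

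$$e_{h+\delta}-e_h\le\frac\delta h\Big(\frac{e_\delta}{\kappa}+C\kappa\,e_{h+\delta}\Big).$$

Since $e_\delta\le D$ and $e_{h+\delta}\le CD^2/h$, this proves (32).

It follows that on $[h,2h]\cap(0,2k]$ both the supremum and the total variation of $e$ are $O(\omega(h))$. Integrate by parts on each dyadic interval and use (27). The lengths $h\le1$ and $h>2k$ contribute $O(D)$. For each $w'\in\{w^-,w^0,w^+\}$ we obtain

$$|\mathcal E_{w'}(\zeta)-\mathcal E_w(\zeta)|\le CD+C\sum_{1\le2^j\le2k}\omega(2^j)\log(2+2^j)\le Cs\lambda^4.$$

Taking $(w,w')=(w^0,w^+)$ in (28) and $(w,w')=(w^-,w^0)$ in (29) gives

$$\log E(s)\ge-\beta M(w^0,s)-Cs\lambda^4,\qquad\log\operatorname{Prob}(\xi_1\ge s)\le-\beta M(w^0,s+1)+Cs\lambda^4. \tag{33}$$

### D. The rate function

As $N\to\infty$, $M(w^0,s)$ tends to the corresponding infimum on the line, which by scaling is $k^2I(s/k)$. We check the two directions.

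First, a competitor on the line can be placed on a large circle. Its total mass is corrected by changing the density by order $1/N$ on a distant half of the circle, at vanishing cost.

Conversely, cut a circular profile at a point $y$ away from the atom, and continue it by Lebesgue measure at both ends. By convexity the added energy is at most $k\int_0^k[\phi(z_h(y))+\phi(z_h(y-h))]\,dh$. The mean of this over $y$ is $2k\,\mathcal E_{w^0}/N$, which tends to zero for near-minimizers.

It remains to pass from (33) to the density. The density $P$ is log-concave with mean one, so it is nonincreasing beyond $s=2$. Its hazard rate is nondecreasing, which has two consequences. One is $E(s)\le\operatorname{Prob}(\xi_1\ge s)$. The other is that for $s\ge3$ the hazard rate is at least $-s^{-1}\log\operatorname{Prob}(\xi_1\ge s)\ge1/s$, by Markov's inequality. Hence

$$E(s)/s\le P(s)\le\operatorname{Prob}(\xi_1\ge s-1)\qquad(s\ge3).$$

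Together with (33) this proves (6), and also the same formula for $\log E(s)$.

We turn to (8). For $\sigma\ge1$, keeping only the intervals that contain the atom gives a lower bound on $I$, and the choice $\eta=dx+\sigma\delta_0$ gives an upper bound:

$$\sigma-\tfrac12\log\sigma-\tfrac34=\int_0^1h\,\phi(\sigma/h)\,dh\le I(\sigma)\le\int_0^1h\,\phi(1+\sigma/h)\,dh\le\sigma-\tfrac12\log\sigma-\tfrac14 .$$

For small $\sigma$, note that $k^2I(s/k)$ is nondecreasing in the real parameter $k$ and at most $Cs^2$. So $I(\sigma)/\sigma^2$ has a finite limit $c_0$ as $\sigma\to0$. Since our error term is uniform in $k$, (iii) gives

$$\log E_\infty(s)=-\beta c_0s^2+O(s\log^4s).$$

Valkó and Virág [17] proved that $\log E_\infty(s)=-\beta\pi^2s^2/16+(\beta-2)\pi s/4+O(\log s)$. Thus $c_0=\pi^2/16$, which completes (ii).

Finally, at fixed $k$ the error in (6) is comparable with the main term, and we treat this case directly. Put $\gamma=\beta k(k+1)/2$, set $\xi_1=s$, and scale the other spacings by $N-s$. The density of $\xi_1$ becomes $(N-s)^{N\Lambda-2-\gamma}$ times a mixture of products $\prod_{J\ni1}(s+a_J)^\beta$ with $a_J\ge0$. In the limit, $e^{\Lambda s}P(s)$ is therefore nondecreasing and $s^{-\gamma}e^{\Lambda s}P(s)$ is nonincreasing. Hence $\log P(s)=-\Lambda s+O_k(\log s)$ for every real $\beta>0$.

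## V. Summary and discussion

The laws (1) and (2) are the two ends of a crossover on the scale $k$. By (24), the rescaled form factor $\beta kK(p/k)$ converges to $1/b(p)$, in total variation on bounded sets. This function is constant at small $p$ and joins the random matrix ramp at large $p$. It accounts for the time scale $1/k$ found numerically in [3], and it gives the shape of the transition.

The results also show where (2) can be compared with data. By (3), the offset $\Sigma^2(L)-\chi L$ at large $L$ grows like $(2/\beta\pi^2)\log k$, so the linear term dominates only for $L\gg k\log k$. Since $F(t)\simeq(2/\pi^2-1)t$ for small $t$, the excess over the random matrix variance on the scale $k$ starts with slope $2\chi/\pi^2$, about one fifth of its final slope. Likewise, the decay rate $\Lambda$ appears only for $s\gg k$. A fit at shorter distances does not test the relation $\Lambda=1/\chi$.

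The error in (6) is optimal up to the logarithms, because for $k=1$ the difference between $-\Lambda s$ and $-\beta I(s)$ is already of order $s$. We have not found $I$ in closed form, and we do not claim that the rate in (9) is optimal.
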